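\documentclass[final,1p,times]{elsarticle}

\usepackage{mathrsfs}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\biboptions{square,comma,numbers}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\B{\mathscr B}
\def\uno{\mathsf 1}
\def\H{\mathsf H}
\def\X{\mathsf X}
\def\Y{\mathsf Y}
\def\fh{\mathfrak h}
\def\fb{\mathfrak b}
\def\fk{\mathfrak k}
\def\dom{\text{\rm dom}}
\def\ran{\text{\rm ran}}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of Asymptotic Completeness and of the S-Matrix Formula for Singular Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mantile and Posilicano obtained asymptotic completeness and a formula for the scattering matrix for singular perturbations of a semi-bounded self-adjoint operator, without trace-class assumptions. We give a short, self-contained proof of their theorem, based on the spectral theorem, Plancherel's identity and a single Fredholm equation in the boundary space. One of the six original hypotheses is dropped and three others are weakened. Two points of the original statement are corrected: one concerns the singular continuous spectrum, the other the direction of time.
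\end{abstract}

\end{frontmatter}

\section{Introduction.}

Two self-adjoint operators in a Hilbert space $\H$ are singular perturbations of each other when they agree on a dense subspace. The model case is the Laplacian with and without a boundary condition on a hypersurface. A singular perturbation $A_\Lambda$ of $A_0$ can be described by a trace map $\tau:\dom(A_0)\to\fh$ and a family of operators $\Lambda_z:\fh\to\fh^*$, through the Kre\u\i n formula
$$
(z-A_\Lambda)^{-1}=(z-A_0)^{-1}+G_z\Lambda_zG_{\bar z}^*\,,\qquad G_z:=\big(\tau(\bar z-A_0)^{-1}\big)^*\,.
$$
The main theorem of Mantile and Posilicano \cite[Theorem 3.9 and Corollary 4.3]{MP} is proved under six hypotheses (H1)--(H6), among them a Limiting Absorption Principle (LAP) for $A_0$. It says that the couple $(A_0,A_\Lambda)$ is asymptotically complete and has the scattering matrix
\be\label{main}
S^\Lambda_\lambda=\uno-2\pi i\,L_\lambda\Lambda^+_\lambda L_\lambda^*\,,\qquad \Lambda^+_\lambda:=\lim_{\epsilon\downarrow0}\Lambda_{\lambda+i\epsilon}\,,
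\ee
where $L_\lambda$ represents $\tau^*$ at energy $\lambda$. The purpose of this paper is to prove this theorem by elementary means.

In Section 2 we obtain existence and completeness of the wave operators from two bounds on $G_z$ and $\Lambda_z$ (Theorem \ref{scattering}). In Section 3 we observe that $\Lambda_z$ solves an equation $T_z\Lambda_z=\Lambda_\mu$, where $\mu$ is a fixed real number and $T_z-\uno$ is compact. We show that the boundary values of $T_z$ are invertible away from the eigenvalues of $A_\Lambda$. This yields the limits $\Lambda^\pm_\lambda$, LAP for $A_\Lambda$ (Theorem \ref{LAP}) and asymptotic completeness (Theorem \ref{AC}). In Section 4 we get \eqref{main} by comparing the same equation on the two sides of the real axis (Theorem \ref{S-matrix}). In Section 5 we recover \cite[Theorem 5.1]{MP}, on which the applications in that paper are based.

Our hypotheses follow from (H1)--(H6), and (H5) is not used (Remark \ref{compare}). We obtain all the conclusions of the theorem, with two necessary corrections. First, the absence of singular continuous spectrum is asserted in \cite{MP} whenever LAP for $A_0$ holds outside a closed null set. This is false in general (Remark \ref{cantor}). We prove that the singular continuous spectrum lies in that set; it is therefore empty when the set is countable, as it is in all the applications in \cite{MP}. Second, \eqref{main} holds for the wave operators defined by $e^{itA_\Lambda}e^{-itA_0}$. With the opposite sign of $t$, which is the one written in \cite{MP}, it gives the adjoint of the scattering matrix (Remark \ref{sign}).

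We now compare our argument with earlier work. The proof in \cite{MP}, which develops \cite{MPS}, relies on four general results: Renger's theorem on the stability of LAP \cite{Ren}, Schechter's completeness criterion \cite{Sch}, the Birman--Yafaev representation of the scattering matrix \cite{Y}, applied to the resolvents, and the invariance principle. The limits $\Lambda^\pm_\lambda$ are extracted there from LAP for $A_\Lambda$ by means of (H5) and of estimates on reduced minimum moduli. The later paper \cite{MP2} follows the same scheme. None of these tools is used here. Formulae of the type \eqref{main} under trace-class assumptions are proved in \cite{BMN} and \cite{Ad}; the latter combines Abel limits with Kre\u\i n's formula, as we do in Section 4.

Several of our ingredients are classical, although we prove them in full. Section 2 is the method of smooth perturbations of Kato \cite{K}, in the local form due to Lavine \cite{La}; see also \cite[Section XIII.7]{RS}. Turning a solution of the homogeneous Fredholm equation into an eigenvector, and counting eigenvalues by compactness, is the method of Agmon \cite{Ag} and Kuroda \cite{Ku}. Finco, Scandone and Teta \cite{FST} have recently carried it out in the boundary space for one particular singular perturbation. The step which we have not found in the literature is Lemma \ref{key}. Together with the surjectivity of $\tau$, it lets this method work under the abstract hypotheses, where only a difference of $k$-th powers of resolvents is controlled, without interpolation or a bootstrap on the weights.

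\subsection{Notations.}

\noindent $\bullet$ $\langle\cdot,\cdot\rangle$ stands for scalar products and dualities, all conjugate-linear in the first entry. We keep a Hilbert space $\fh$ distinct from its dual $\fh^*$ and identify $\fh^{**}$ with $\fh$.

\noindent $\bullet$ $\B(\X,\Y)$ and ${\mathfrak S}_\infty(\X,\Y)$ are the spaces of bounded and of compact operators, with the norm topology; $\CO_\pm$ are the open upper and lower half-planes.

\noindent $\bullet$ $R^0_z:=(z-A_0)^{-1}$ and $E_0$ are the resolvent and the spectral measure of $A_0$. Its absolutely continuous and pure point subspaces are $\H^0_{ac}$ and $\H^0_{pp}$, and $P^0_{ac}$ projects onto $\H^0_{ac}$. The index $\Lambda$ marks the same objects for $A_\Lambda$.

\section{Singular perturbations and their wave operators.}

Let $A_0$ be self-adjoint in $\H$, let $\fh$ be a Hilbert space, and let $\tau:\dom(A_0)\to\fh$ be surjective and bounded for the graph norm. By the resolvent identity, the operators $G_z:=(\tau R^0_{\bar z})^*\in\B(\fh^*,\H)$ satisfy
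\be\label{Gzw}
G_z=\big(\uno+(w-z)R^0_z\big)G_w\,,\qquad z,w\in\rho(A_0)\,.
\ee
We are given operators $\Lambda_z\in\B(\fh,\fh^*)$, $z\in\CO\setminus\RE$, such that
\be\label{Lambda}
\Lambda_z^*=\Lambda_{\bar z}\,,\qquad \Lambda_w-\Lambda_z=(z-w)\Lambda_wG_{\bar w}^*G_z\Lambda_z\,,
\ee
and a self-adjoint operator $A_\Lambda$ with resolvent
\be\label{krein}
R^\Lambda_z=R^0_z+G_z\Lambda_zG^*_{\bar z}\,.
\ee
This is the definition of $A_\Lambda$ in \cite{MP}, which follows \cite{P01}. There $\ker(\tau)$ is also assumed dense, which guarantees that the right-hand side of \eqref{krein} is a resolvent; we make no other use of that assumption.

Let $\iota:\fh\to\dom(A_0)$ be a bounded right inverse of $\tau$ and put $J_z:=(z-A_0)\iota\in\B(\fh,\H)$. Then
\be\label{J}
G^*_{\bar z}J_z=\uno\,,\qquad\text{and hence}\qquad \Lambda_z=J^*_{\bar z}(R^\Lambda_z-R^0_z)J_z\,.
\ee
The last formula extends $\Lambda_z$ continuously to $\rho(A_0)\cap\rho(A_\Lambda)$, where \eqref{Lambda} and \eqref{krein} remain valid by continuity.

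For $u\in\dom(A_0)$ and $v=R^\Lambda_zf\in\dom(A_\Lambda)$ one has
$$
\langle u,A_\Lambda v\rangle-\langle A_0u,v\rangle=\langle(\bar z-A_0)u,(R^\Lambda_z-R^0_z)f\rangle=\langle\tau u,\Lambda_zG^*_{\bar z}f\rangle\,.
$$
As $\tau$ is onto, $\varrho v:=\Lambda_zG^*_{\bar z}f$ depends on $v$ only, and not on $z$. The map $\varrho:\dom(A_\Lambda)\to\fh^*$ is bounded for the graph norm, and
\be\label{traces}
\tau R^0_z=G^*_{\bar z}\,,\qquad \varrho R^\Lambda_z=\Lambda_zG^*_{\bar z}\,.
\ee
Throughout the paper we write $u_t:=e^{-itA_0}u$, $v_t:=e^{-itA_\Lambda}v$ and $\Omega(t):=e^{itA_\Lambda}e^{-itA_0}$. The identity above gives
\be\label{der}
\frac{d}{dt}\langle\Omega(t)u,v\rangle=-i\,\langle\tau u_t,\varrho v_t\rangle\,,\qquad u\in\dom(A_0)\,,\ v\in\dom(A_\Lambda)\,.
\ee

\begin{lemma}[Kato, Lavine]\label{smooth}
Let $A$ be self-adjoint, with resolvent $R_z$ and spectral measure $E$, and let $Z$ be an $A$-bounded operator with values in a Hilbert space. Let $K\subset\RE$ be compact, and suppose that $\epsilon\|ZR_{\lambda+i\epsilon}\|^2\le c$ for $\lambda\in K$, $0<\epsilon<1$. Then
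$$
\int_\RE\|Ze^{-itA}u\|^2\,dt\le 8c\,\|u\|^2\,,\qquad u\in E(K)\H\,.
$$
\end{lemma}

\begin{proof}
Given $\lambda\in\RE$, let $\lambda'$ be a nearest point of $K$. Then $|\lambda'-x|\le2|\lambda-x|$ for $x\in K$, so $\|ZR_{\lambda+i\epsilon}E(K)\|\le2\|ZR_{\lambda'+i\epsilon}\|$. From
\be\label{laplace}
R_{\lambda\pm i\epsilon}=-i\int_0^{\pm\infty}e^{i\lambda t-\epsilon|t|}e^{-itA}\,dt
\ee
we get $\int_\RE e^{i\lambda t-\epsilon|t|}e^{-itA}dt=2\epsilon R_{\lambda+i\epsilon}R_{\lambda-i\epsilon}$. By Plancherel's identity,
$$
\int_\RE e^{-2\epsilon|t|}\|Ze^{-itA}u\|^2dt=\frac{2\epsilon^2}{\pi}\int_\RE\|ZR_{\lambda+i\epsilon}R_{\lambda-i\epsilon}u\|^2d\lambda
\le 8c\,\frac\epsilon\pi\int_\RE\|R_{\lambda-i\epsilon}u\|^2d\lambda=8c\,\|u\|^2\,.
$$
Now let $\epsilon\downarrow0$.
\end{proof}

The following statement is \cite[Theorem 2.8]{MP}.

\begin{theorem}\label{scattering}
Let $\Sigma\subseteq\RE$ be an open set whose complement has measure zero. Suppose that, for every compact $K\subset\Sigma$,
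\be\label{bounds}
\sup_{\lambda\in K,\ 0<\epsilon<1}\big(\epsilon^{1/2}\|G_{\lambda\pm i\epsilon}\|_{\fh^*,\H}+\|\Lambda_{\lambda\pm i\epsilon}\|_{\fh,\fh^*}\big)<\infty\,.
\ee
Then the wave operators
$$
W_\pm:=\text{\rm s-}\!\!\lim_{t\to\pm\infty}\Omega(t)P^0_{ac}\,,\qquad \widetilde W_\pm:=\text{\rm s-}\!\!\lim_{t\to\pm\infty}\Omega(t)^*P^\Lambda_{ac}
$$
exist, and $\ran(W_\pm)=\H^\Lambda_{ac}$, $\ran(\widetilde W_\pm)=\H^0_{ac}$, $W_\pm^*=\widetilde W_\pm$.
\end{theorem}

\begin{proof}
By \eqref{traces} and \eqref{bounds}, Lemma \ref{smooth} applies to $(A_0,\tau)$ and to $(A_\Lambda,\varrho)$ on every compact subset of $\Sigma$. Let $K\subset\Sigma$ be compact and $u\in E_0(K)\H$. Choose a continuous $\chi:\RE\to[0,1]$, compactly supported in $\Sigma$ and equal to $1$ on $K$. Then
\be\label{split}
\Omega(t)u=\chi(A_\Lambda)\Omega(t)u+e^{itA_\Lambda}\big(\chi(A_0)-\chi(A_\Lambda)\big)u_t\,.
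\ee
For $f\in\H$ and $s<t$, formula \eqref{der} with $v=\chi(A_\Lambda)f$ and Lemma \ref{smooth} give
$$
|\langle\chi(A_\Lambda)(\Omega(t)-\Omega(s))u,f\rangle|\le C\,\|f\|\Big(\int_s^t\|\tau u_r\|^2dr\Big)^{1/2}.
$$
Since $\|\tau u_r\|$ is square integrable, the first term in \eqref{split} converges as $t\to\pm\infty$.

The second term tends to zero. Indeed, for non-real $z$ the function $t\mapsto\tau e^{-itA_0}R^0_zu$ is Lipschitz and square integrable, so it vanishes at infinity. Hence
$$
(R^\Lambda_z-R^0_z)u_t=G_z\Lambda_z\,\tau e^{-itA_0}R^0_zu\to0\,,
$$
and by the Stone--Weierstrass theorem $\chi$ is a uniform limit of linear combinations of the functions $x\mapsto(z-x)^{-1}$.

By density, $\Omega(t)$ converges strongly on $E_0(\Sigma)\H\supseteq\H^0_{ac}$. Exchanging $(A_0,\tau)$ with $(A_\Lambda,\varrho)$, and using $(R^\Lambda_z-R^0_z)v_t=G_z\,\varrho e^{-itA_\Lambda}R^\Lambda_zv$, one finds that $\Omega(t)^*$ converges strongly on $\H^\Lambda_{ac}$. The limits are isometries which intertwine the two unitary groups, so each maps one absolutely continuous subspace into the other. Since $\Omega(t)^*=\Omega(t)^{-1}$, they are inverse to each other on these subspaces.
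\end{proof}

\section{Limiting absorption and asymptotic completeness.}

From now on $\H=L^2(M)$ for some measure space $M$. Given a measurable weight $\varphi:M\to[1,\infty)$, let $\X$, $\Y$ and $\X^*$ be the weighted spaces with norms $\|\varphi u\|$, $\|\varphi^2u\|$ and $\|\varphi^{-1}u\|$. Thus $\Y\subseteq\X\subseteq\H\subseteq\X^*$, with dense continuous inclusions. We assume that there is a real number $\mu$ lying strictly above the spectra of $A_0$ and $A_\Lambda$ such that the following conditions hold.

\vskip5pt\noindent
(A1) $R^0_\mu\X\subseteq\X$ and $G_\mu\in\B(\fh^*,\X)$.

\vskip5pt\noindent
(A2) There is an open set $\Sigma_0\subseteq\RE$, with complement of measure zero, such that $z\mapsto R^0_z\in\B(\X,\X^*)$ extends continuously from $\CO_\pm$ to $\CO_\pm\cup\Sigma_0$. The boundary values are denoted by $R^{0,\pm}_\lambda$.

\vskip5pt\noindent
(A3) For each compact $K\subset\Sigma_0$ there is a constant $c_K$ such that, if $\lambda\in K$, $h\in\Y$ and $R^{0,+}_\lambda h=R^{0,-}_\lambda h$, then $R^{0,\pm}_\lambda h\in\H$ and $\|R^{0,\pm}_\lambda h\|\le c_K\|h\|_\Y$.

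\vskip5pt\noindent
(A4) $(R^\Lambda_\mu)^k-(R^0_\mu)^k\in{\mathfrak S}_\infty(\H,\Y)$ for some integer $k\ge1$.

\begin{remark}\label{compare}
The hypotheses of \cite{MP} imply these for every large $\mu$. Indeed, (H2) and (H3) are (A2) and (A3). Hypothesis (H1) requires both operators to be bounded above, with resolvents continuous in $\B(\X,\X)$ on a right half-plane, and (H6) requires $G_z\in\B(\fh^*,\X)$ for all $z\in\rho(A_0)$; together they give (A1). Hypothesis (H4) is (A4) for all large $\mu$, with the stronger weight $\varphi^{2+\gamma}$, $\gamma>0$, in place of $\varphi^2$. Hypothesis (H5), on the surjectivity of $\tau R^0_z:\X\to\fh$ and of its boundary values, is not needed.
\end{remark}

Put $B:=R^\Lambda_\mu\ge0$, $B_0:=R^0_\mu\ge0$ and $G:=G_\mu$. By (A1), $B-B_0=G\Lambda_\mu G^*$ has range in $\X$, and $G^*$ extends to an element of $\B(\X^*,\fh)$. Define
$$
Q_z:=\uno+(\mu-z)R^0_z=\big(\uno-(\mu-z)B_0\big)^{-1},\qquad T_z:=\uno-(\mu-z)\Lambda_\mu G^*Q_zG\,.
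$$
Taking $w=\mu$ in \eqref{Gzw} and \eqref{Lambda}, we obtain
\be\label{fredholm}
G_z=Q_zG\,,\qquad G^*_{\bar z}=G^*Q_z\,,\qquad T_z\Lambda_z=\Lambda_\mu\,.
\ee
By (A1) and (A2), $Q_z\in\B(\X,\X^*)$ and $T_z\in\B(\fh^*,\fh^*)$ extend continuously to $\CO_\pm\cup\Sigma_0$, with boundary values $Q^\pm_\lambda$ and $T^\pm_\lambda$. For $\lambda\in\Sigma_0$ we always write $a:=\mu-\lambda$, and we set
\be\label{D}
D_\lambda:=\frac{R^{0,-}_\lambda-R^{0,+}_\lambda}{2\pi i}\ge0\,,\qquad\text{so that}\qquad Q^-_\lambda-Q^+_\lambda=2\pi i\,aD_\lambda\,.
\ee
Stone's formula gives
\be\label{stone}
\|E_0(I)v\|^2=\int_I\langle v,D_\lambda v\rangle\,d\lambda\,,\qquad v\in\X\,,\quad I\subseteq\Sigma_0\ \text{a Borel set}.
\ee
Hence $E_0(\Sigma_0)=P^0_{ac}$, and $A_0$ has no eigenvalue in $\Sigma_0$.

\begin{lemma}\label{inverse}
Let $\lambda\in\Sigma_0$, $f\in\X$ and $y\in\H$. For either sign, $Q^\pm_\lambda f=y$ if and only if $(\uno-aB_0)y=f$.
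\end{lemma}

\begin{proof}
Let $z=\lambda\pm i\epsilon$ and $\epsilon\downarrow0$. If $(\uno-aB_0)y=f$, then $Q_zf=y\mp i\epsilon R^0_zy\to y-E_0(\{\lambda\})y=y$. Conversely, let $Q^\pm_\lambda f=y$ and $x\in\X$. Since $B_0x\in\X$, we may pass to the limit in $\langle(\uno-(\mu-\bar z)B_0)x,Q_zf\rangle=\langle x,f\rangle$. This gives $\langle x,(\uno-aB_0)y\rangle=\langle x,f\rangle$, and $\X$ is dense in $\H$.
\end{proof}

The next lemma transfers (A3) from $\Y$ to the range of $B-B_0$. For $k=1$ that range lies in $\Y$ and there is nothing to prove.

\begin{lemma}\label{key}
Let $\lambda\in\Sigma_0$, $\lambda<\mu$. If $f\in(B-B_0)\H$ and $D_\lambda f=0$, then $Q^\pm_\lambda f\in\H$.
\end{lemma}

\begin{proof}
Put $P:=aB$, $P_0:=aB_0$ and $p(x):=1+x+\dots+x^{k-1}$. From $(1-x)p(x)=1-x^k$ we get
$$
P^k-P_0^k=(P-P_0)\,p(P)+(\uno-P_0)\big(p(P_0)-p(P)\big)\,.
$$
Since $P\ge0$, the operator $p(P)\ge\uno$ is invertible, so $f=(P-P_0)p(P)w$ for some $w\in\H$. Therefore
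$$
h:=(P^k-P_0^k)w=f+(\uno-P_0)g\qquad\text{with } g\in\H\,,
$$
and $h\in\Y$ by (A4). Lemma \ref{inverse}, applied to $h-f\in\X$, gives $Q^\pm_\lambda h=Q^\pm_\lambda f+g$ for both signs. By \eqref{D}, $D_\lambda h=D_\lambda f=0$. Hence $Q^\pm_\lambda h\in\H$ by (A3), and so $Q^\pm_\lambda f\in\H$.
\end{proof}

\begin{theorem}\label{LAP}
Assume (A1)--(A4). Each compact subset of $\Sigma_0$ contains only finitely many eigenvalues of $A_\Lambda$, counted with multiplicity. In particular, $\Sigma:=\Sigma_0\setminus\sigma_p(A_\Lambda)$ is open and its complement has measure zero. The maps
$$
z\mapsto\Lambda_z\in\B(\fh,\fh^*)\,,\qquad z\mapsto R^\Lambda_z\in\B(\X,\X^*)
$$
extend continuously from $\CO_\pm$ to $\CO_\pm\cup\Sigma$. For $\lambda\in\Sigma$, $\lambda<\mu$, the operators $T^\pm_\lambda$ are invertible and the boundary values of $\Lambda_z$ are $\Lambda^\pm_\lambda=(T^\pm_\lambda)^{-1}\Lambda_\mu$.
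\end{theorem}

\begin{proof}
{\it Eigenvalues.} Let $K\subset\Sigma_0$ be compact and let $u$ be an eigenvector of $A_\Lambda$ with eigenvalue $\lambda\in K$. In the notation of the previous proof $Pu=u$, so the vector $h:=(P^k-P_0^k)u\in\Y$ equals $(\uno-P_0)p(P_0)u$. By Lemma \ref{inverse}, $Q^+_\lambda h=Q^-_\lambda h=p(P_0)u$. Then (A3) gives
$$
\|u\|\le\|p(P_0)u\|\le(1+ac_K)\|h\|_\Y\le C_K\|(B^k-B_0^k)u\|_\Y\,.
$$
By (A4), no infinite orthonormal sequence can satisfy this inequality.

{\it Compactness.} By (A4), $q(B^k)-q(B_0^k)$ is compact in $\H$ for every polynomial $q$. Approximating $x^{1/k}$ by polynomials, uniformly on the spectra of $B^k$ and $B_0^k$, we see that $B-B_0$ is compact. By \eqref{J}, $\Lambda_\mu$ is compact, and hence so is $T^\pm_\lambda-\uno$.

{\it Injectivity.} Let $\lambda\in\Sigma$, $\lambda<\mu$, and $T^\pm_\lambda\phi=0$. This means that $\phi=\Lambda_\mu\psi$, where
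$$
f:=G\phi\in\X\,,\qquad y:=Q^\pm_\lambda f\in\X^*\,,\qquad \psi:=aG^*y\in\fh\,.
$$
The number $a\langle f,Q^\pm_\lambda f\rangle=\langle\Lambda_\mu\psi,\psi\rangle$ is real, while its imaginary part is $\mp\pi a^2\langle f,D_\lambda f\rangle$. As $D_\lambda\ge0$, it follows that $D_\lambda f=0$. Moreover, $f=G\Lambda_\mu\psi=(B-B_0)J_\mu\psi$ by \eqref{J}. Thus $y\in\H$ by Lemma \ref{key}, and Lemma \ref{inverse} gives
$$
(\uno-aB_0)y=f=aG\Lambda_\mu G^*y=a(B-B_0)y\,.
$$
So $aBy=y$, that is, $A_\Lambda y=\lambda y$. Since $\lambda$ is not an eigenvalue, $y=0$, and then $\phi=0$.

{\it Conclusion.} By the Fredholm alternative, $T^\pm_\lambda$ is invertible for such $\lambda$. Hence $T_z$ is invertible for $z\in\CO_\pm$ near $\lambda$, and $\Lambda_z=T_z^{-1}\Lambda_\mu$ is continuous up to the real axis there. The points $\lambda\ge\mu$ belong to $\rho(A_0)\cap\rho(A_\Lambda)$, where $\Lambda_z$ is continuous by \eqref{J}. The assertion on the resolvent follows from $R^\Lambda_z=R^0_z+Q_zG\Lambda_zG^*Q_z$.
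\end{proof}

\begin{remark}\label{b}
In \cite{MP} the family $\Lambda_z$ takes its values, and satisfies \eqref{Lambda}, in $\B(\fb,\fb^*)$, where $\fh\hookrightarrow\fb$ and $\fb^*\hookrightarrow\fh^*$. The limits $\Lambda^\pm_\lambda$ then exist in $\B(\fb,\fb^*)$ too. Indeed,
$$
N_z:=\tau(G_i-G_z)=\tau(G_i-G_\mu)+(z-\mu)G^*Q_zG
$$
has boundary values in $\B(\fh^*,\fh)$. By \eqref{Gzw} and \eqref{Lambda}, $\Lambda_i-\Lambda_z=\Lambda_iN_z\Lambda_z=\Lambda_zN_z\Lambda_i$, whence $\Lambda_z=\Lambda_i-\Lambda_i(N_z-N_z\Lambda_zN_z)\Lambda_i$.
\end{remark}

\begin{theorem}\label{AC}
Assume (A1)--(A4). Then the wave operators $W_\pm$ and $\widetilde W_\pm$ exist, and
$$
\ran(W_\pm)=\H^\Lambda_{ac}=E_\Lambda(\Sigma)\H\,,\qquad \ran(\widetilde W_\pm)=\H^0_{ac}=E_0(\Sigma_0)\H\,,\qquad W_\pm^*=\widetilde W_\pm\,.
$$
The singular continuous spectra of $A_0$ and $A_\Lambda$ lie in $\RE\setminus\Sigma_0$. If this set is countable, they are empty and
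\be\label{pp}
\ran(W_\pm)=(\H^\Lambda_{pp})^\perp\,,\qquad\ran(\widetilde W_\pm)=(\H^0_{pp})^\perp\,.
\ee
\end{theorem}

\begin{proof}
The bound on $\Lambda_z$ in \eqref{bounds} follows from Theorem \ref{LAP}. The bound on $G_z=G+(\mu-z)R^0_zG$ follows from (A1), (A2) and
$$
|\text{\rm Im}\,z|\,\|R^0_zf\|^2=|\text{\rm Im}\langle f,R^0_zf\rangle|\le\|R^0_z\|_{\X,\X^*}\|f\|^2_\X\,.
$$
So Theorem \ref{scattering} applies. We have seen that $E_0(\Sigma_0)=P^0_{ac}$. In the same way, Theorem \ref{LAP} and Stone's formula give $E_\Lambda(\Sigma)=P^\Lambda_{ac}$. The remaining assertions hold because $\Sigma_0\setminus\Sigma$ is countable and a continuous measure vanishes on countable sets.
\end{proof}

\begin{remark}\label{cantor}
In \cite[Corollary 3.3 and Theorem 3.9]{MP}, \eqref{pp} is stated without the countability assumption. It does not follow from (H1)--(H6) alone. Take any system satisfying these hypotheses, and adjoin to $M$ a disjoint copy of the Cantor set $C$, with the Cantor measure and with $\varphi=1$ on $C$. Add to both operators, as a direct summand, the multiplication by $x$ in $L^2(C)$. Let $\tau$ vanish on this summand and replace $\Sigma_0$ by $\Sigma_0\setminus C$. All six hypotheses still hold, since the resolvent of the new summand is analytic off the null set $C$. But $L^2(C)$ is a singular continuous subspace for both operators, so \eqref{pp} fails.
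\end{remark}

\section{The Scattering Matrix.}

Let $F_0:\H^0_{ac}\to\int^\oplus_\RE\fk_\lambda\,d\lambda$ be a unitary map which diagonalizes the absolutely continuous part of $A_0$. As usual the fibres are separable, $\fk_\lambda=\{0\}$ outside $\sigma_{ac}(A_0)$, and the base measure is normalized to be Lebesgue measure. We extend $F_0$ by zero on $(\H^0_{ac})^\perp$. The scattering matrix $S^\Lambda_\lambda$ is defined, for almost every $\lambda$, by
$$
(F_0W_+^*W_-u)_\lambda=S^\Lambda_\lambda(F_0u)_\lambda\,,\qquad u\in\H^0_{ac}\,.
$$

There are operators $\Gamma_\lambda\in\B(\X,\fk_\lambda)$, defined for almost every $\lambda\in\Sigma_0$, such that
\be\label{Gamma}
\Gamma_\lambda^*\Gamma_\lambda=D_\lambda\,,\qquad \Gamma_\lambda v=(F_0v)_\lambda\quad\text{a.e., for each $v\in\X$}\,.
\ee
Indeed, \eqref{stone} gives $\|(F_0v)_\lambda\|^2=\langle v,D_\lambda v\rangle$ a.e. In particular $D_\lambda$ vanishes on $\X\cap\ker(F_0)$, and we put $\Gamma_\lambda=0$ there. The orthogonal complement of this subspace in $\X$ is separable, because the direct integral is. Choose in it a countable dense subspace over ${\mathbb Q}+i{\mathbb Q}$. For $\lambda$ outside a single null set, $v\mapsto(F_0v)_\lambda$ is linear on that subspace and satisfies the norm identity, so it extends by continuity. The second relation in \eqref{Gamma} follows by passing to a.e.\ convergent subsequences.

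We define
$$
L_\lambda:=(\mu-\lambda)\Gamma_\lambda G\in\B(\fh^*,\fk_\lambda)\,,\qquad\text{that is,}\qquad L_\lambda\phi=(\mu-\lambda)(F_0G_\mu\phi)_\lambda\,.
$$
By \eqref{Gzw}, the last expression does not change if $\mu$ is replaced by another point of $\rho(A_0)$. By \eqref{Gamma}, $\|L_\lambda\|$ is bounded on compact subsets of $\Sigma_0$.

\begin{theorem}\label{S-matrix}
Assume (A1)--(A4). Then the scattering matrix is given by
$$
S^\Lambda_\lambda=\uno-2\pi i\,L_\lambda\Lambda^+_\lambda L^*_\lambda\,,\qquad \text{for a.e. }\lambda\in\sigma_{ac}(A_0)\cap\Sigma\,.
$$
\end{theorem}

\begin{proof}
Let $K\subset\Sigma\cap(-\infty,\mu)$ be compact and let $u\in E_0(K)\H\subseteq\H^0_{ac}$. For $\phi\in\fh^*$,
$$
\langle\tau u_t,\phi\rangle=\langle(\mu-A_0)u_t,G\phi\rangle=\int_Ke^{i\lambda t}\langle(F_0u)_\lambda,L_\lambda\phi\rangle\,d\lambda\,.
$$
Let $v\in\dom(A_\Lambda)$. We integrate by parts using \eqref{der}, and then apply Fubini's theorem, \eqref{laplace} and \eqref{traces}:
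\begin{align*}
\epsilon\int_0^\infty e^{-\epsilon t}\langle\Omega(\pm t)u,v\rangle\,dt
&=\langle u,v\rangle-i\int_0^{\pm\infty}e^{-\epsilon|t|}\langle\tau u_t,\varrho v_t\rangle\,dt\\
&=\langle u,v\rangle+\int_K\langle(F_0u)_\lambda,L_\lambda\Lambda_{\lambda\pm i\epsilon}G^*Q_{\lambda\pm i\epsilon}v\rangle\,d\lambda\,.
\end{align*}
The first and last expressions are continuous in $v\in\H$, so they agree for all $v$. Take $v\in\X$ and let $\epsilon\downarrow0$. The left-hand side tends to $\langle W_\pm u,v\rangle$. By Theorem \ref{LAP}, $\Lambda_{\lambda\pm i\epsilon}G^*Q_{\lambda\pm i\epsilon}v$ converges uniformly on $K$. Since $u$ and $K$ are arbitrary, for a.e.\ $\lambda<\mu$ we get
\be\label{FW}
(F_0W_\pm^*v)_\lambda=\Gamma_\lambda f_\pm\,,\qquad\text{where}\quad f_\pm:=v+aG\phi_\pm\,,\quad\phi_\pm:=\Lambda^\pm_\lambda G^*Q^\pm_\lambda v\,.
\ee
Now subtract the two equations $T^\pm_\lambda\phi_\pm=\Lambda_\mu G^*Q^\pm_\lambda v$. By the definition of $T_z$, \eqref{D} and \eqref{Gamma},
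$$
T^+_\lambda(\phi_+-\phi_-)=\Lambda_\mu G^*(Q^+_\lambda-Q^-_\lambda)(v+aG\phi_-)=-2\pi i\,\Lambda_\mu L^*_\lambda\Gamma_\lambda f_-\,.
$$
Since $(T^+_\lambda)^{-1}\Lambda_\mu=\Lambda^+_\lambda$, this gives
$$
\Gamma_\lambda f_+=\Gamma_\lambda f_-+L_\lambda(\phi_+-\phi_-)=(\uno-2\pi i\,L_\lambda\Lambda^+_\lambda L^*_\lambda)\Gamma_\lambda f_-\,.
$$
By \eqref{FW}, $(F_0W_+^*v)_\lambda=(\uno-2\pi i\,L_\lambda\Lambda^+_\lambda L^*_\lambda)(F_0W_-^*v)_\lambda$ a.e.\ for every $v\in\X$, and by density for every $v\in\H$. It remains to take $v=W_-u$ with $u\in\H^0_{ac}$.
\end{proof}

\begin{remark}\label{sign}
In \cite{MP} the wave operators are written as limits of $e^{-itA_\Lambda}e^{itA_0}P^0_{ac}$. This interchanges $W_+$ and $W_-$. Theorem \ref{AC} is unaffected, but the scattering operator is replaced by its adjoint, whose matrix is $\uno+2\pi i\,L_\lambda\Lambda^-_\lambda L^*_\lambda$ by Theorem \ref{S-matrix}. The formula \eqref{main} stated in \cite{MP} corresponds to our convention, which is also that of \cite{Y}. A similar missing adjoint in a related paper was corrected in \cite{CFP}.
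\end{remark}

\section{Application to the Laplacian.}

Let $A_0=\Delta$ in $L^2(\RE^n)$, with domain $H^2(\RE^n)$, and let $\varphi(x)=(1+|x|^2)^{1/2}$. Denote by $L^2_s$ and $H^2_s$ the Lebesgue and Sobolev spaces with weight $\varphi^s$, so that $\X=L^2_1$ and $\Y=L^2_2$. We use the same known properties of the free Laplacian as \cite{MP}:
\begin{itemize}
\item $R^0_\mu\in\B(L^2_s,H^2_s)$ for $\mu>0$ and $s\in\RE$ (see \cite[Lemma 1, p.~170]{RS} and \cite[proof of Theorem 4.2]{MPS});
\item (A2) holds with $\Sigma_0=\RE\setminus\{0\}$ (see \cite[Theorem 4.1]{Ag});
\item (A3) holds for this $\Sigma_0$ (see \cite[Corollary 5.7(b)]{BAD}).
\end{itemize}
We write $\Delta_\Lambda$ for $A_\Lambda$, and $u^\xi_\lambda(x):=e^{i|\lambda|^{1/2}\xi\cdot x}$ for $\xi\in{\mathbb S}^{n-1}$.

\begin{theorem}\label{LH}
Suppose that $\Lambda_\mu\in{\mathfrak S}_\infty(\fh,\fh^*)$ for some $\mu>0$ lying strictly above the spectrum of $\Delta_\Lambda$, and that there is $\chi\in C^\infty_c(\RE^n)$ with $\tau u=\tau(\chi u)$ for all $u\in H^2(\RE^n)$. Then the couple $(\Delta,\Delta_\Lambda)$ is asymptotically complete in the sense of \eqref{pp},
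$$
\sigma_{ac}(\Delta_\Lambda)=\sigma_{ess}(\Delta_\Lambda)=(-\infty,0]\,,\qquad\sigma_{sc}(\Delta_\Lambda)=\emptyset\,,
$$
and the eigenvalues of $\Delta_\Lambda$ have no accumulation point in $\RE\setminus\{0\}$. On $(-\infty,0)\setminus\sigma_p(\Delta_\Lambda)$ the limit $\Lambda^+_\lambda$ exists, also in $\B(\fb,\fb^*)$ in the situation of Remark \ref{b}, and the scattering matrix is given by \eqref{main} with
$$
L_\lambda:\fh^*\to L^2({\mathbb S}^{n-1})\,,\qquad (L_\lambda\phi)(\xi)=2^{-1/2}(2\pi)^{-n/2}|\lambda|^{(n-2)/4}\,\langle\tau(\chi u^\xi_\lambda),\phi\rangle\,.
$$
\end{theorem}

\begin{proof}
The operator $\tau R^0_\mu=\tau\chi R^0_\mu$ is bounded from $L^2_{-2}$ to $\fh$, so $G\in\B(\fh^*,\Y)$. This gives (A1), and (A4) with $k=1$. Thus Theorems \ref{LAP}, \ref{AC} and \ref{S-matrix} apply, with $\RE\setminus\Sigma_0=\{0\}$. The essential spectrum is preserved by Weyl's theorem. Finally, take $(F_0u)_\lambda(\xi)=2^{-1/2}|\lambda|^{(n-2)/4}\,\widehat u(|\lambda|^{1/2}\xi)$. The formula for $L_\lambda$ follows because $(\mu-\Delta)G\phi=\tau^*\phi$ is a compactly supported distribution, whose Fourier transform at $|\lambda|^{1/2}\xi$ equals $(2\pi)^{-n/2}\langle\tau(\chi u^\xi_\lambda),\phi\rangle$.
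\end{proof}

The assumptions of Theorem \ref{LH} are verified in \cite[Section 5]{MP} for Dirichlet, Neumann and $\delta'$ conditions on Lipschitz boundaries, and for $\delta$ conditions on $d$-sets.

\end{document}
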